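\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=3cm,left=3cm,right=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Seq}{\mathcal{S}_{\mathrm{eq}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{On a large-deviation question of Ogata:\\ quantum Gibbs states at all temperatures}
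\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a large-deviation upper bound for extensive observables in every KMS state of a quantum spin system, at every positive temperature and in every dimension. The rate vanishes exactly on the equilibrium values of the observable, so macroscopic fluctuations are exponentially unlikely except at a first-order phase transition. Earlier bounds required high temperature, dimension one, or a perturbative regime. Like Cristadoro, Degli Esposti, Jak\v{s}i\'c and Raqu\'epas, we replace mixing with a one-sided inequality across a gap. Here the gap is opened in imaginary time, and the inequality always holds. It shows that the cumulant generating function and the pressure agree up to a quadratic error. We deduce a characterization of Gaussian tails, exact moderate deviations under critical scaling, and the equivalence between equilibrium and vanishing specific relative entropy.
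\end{abstract}

\section{Introduction}

Let $\cO$ be the quasi-local algebra of a system of finite-dimensional quantum spins on $\zz^d$, $d\geq1$, and let $\cO_X$ be the algebra of a finite set $X$. The letter $\Lambda$ stands for the cube $\{-L,\dotsc,L\}^d$, and limits in $\Lambda$ are taken as $L\to\infty$. We fix $r>0$ and two translation-invariant interactions $\Phi$ and $\Psi\neq0$ that have finite norm
\[
  \|\Phi\|_r:=\sum_{X\ni0}\e^{r|X|}\|\Phi(X)\|.
\]
All finite-range interactions and all summable pair interactions are allowed. The Hamiltonian, the surface energy and the observable to be measured are
\[
  H_\Lambda:=\sum_{X\subseteq\Lambda}\Phi(X),\qquad
  W_\Lambda:=\sum_{X\cap\Lambda\neq\emptyset,\ X\not\subseteq\Lambda}\Phi(X),\qquad
  K_\Lambda:=\sum_{X\subseteq\Lambda}\Psi(X).
\]
One has $\|W_\Lambda\|=o(|\Lambda|)$. Let $\tau$ be the dynamics generated by $\Phi$, let $0<\beta<\infty$, and let $\omega$ be any $(\tau,\beta)$-KMS state. It need not be extremal or translation invariant. We write $\omega_\Lambda$ for its density matrix on $\cO_\Lambda$, and $\rho_\Lambda:=\e^{-\beta H_\Lambda}/\Tr\e^{-\beta H_\Lambda}$ for the local Gibbs state.

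The outcome of a measurement of $K_\Lambda/|\Lambda|$ in the state $\omega$ has a law $\PP_\Lambda$ on $\rr$. Its large deviations are governed by the first of the two functions
\[
  e_\Lambda(t):=\frac1{|\Lambda|}\log\omega\big(\e^{tK_\Lambda}\big),\qquad
  p_\Lambda(t):=\frac1{|\Lambda|}\log\frac{\Tr\e^{-\beta H_\Lambda+tK_\Lambda}}{\Tr\e^{-\beta H_\Lambda}},
\]
whereas thermodynamics describes the second. We recall this description from \cite[\S6.2]{BR} and~\cite{Is}. The limit $p:=\lim_\Lambda p_\Lambda$, which we call the \emph{pressure}, exists and is convex. On translation-invariant states $\nu$, the excess free energy
\[
  F(\nu):=\lim_\Lambda\frac{S(\nu_\Lambda|\rho_\Lambda)}{|\Lambda|}
\]
is nonnegative, affine and lower semicontinuous. Its zeros form the nonempty compact convex set $\Seq$ of \emph{equilibrium states}, which are the translation-invariant KMS states. With $E_\Psi:=\sum_{X\ni0}\Psi(X)/|X|$, the variational principle reads $p(t)=\max_\nu[t\nu(E_\Psi)-F(\nu)]$, or dually
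\begin{equation}\label{eq:I}
  I(x):=\sup_{t\in\rr}\,[tx-p(t)]=\min\{F(\nu):\nu(E_\Psi)=x\}.
\end{equation}
The zero set of $I$ is the interval of \emph{equilibrium values}
\[
  [a_-,a_+]:=[p'(0-),p'(0+)]=\{\nu(E_\Psi):\nu\in\Seq\}.
\]

For classical spins, $e_\Lambda\to p$ and $(\PP_\Lambda)$ satisfies the large deviation principle with rate $I$. In particular, fluctuations away from $[a_-,a_+]$ are exponentially unlikely in the volume. This last statement has long been expected for quantum spins too; see \cite[\S1]{OR}. Its microcanonical form is the ``thermodynamic bound'' on which Tasaki bases his account of typicality and thermalization~\cite{Ta}. The difficulty is that $\Tr\e^H\e^K\neq\Tr\e^{H+K}$ in general. The Golden--Thompson inequality~\cite{Go,Th} bounds $e_\Lambda$ from below by the pressure, but tail estimates need a bound from above.

At high temperature, Neto\v{c}n\'y and Redig proved the large deviation principle for one-site observables~\cite{NR}, Lenci and Rey-Bellet obtained upper bounds for general observables~\cite{LR}, and Kuwahara and Saito proved Gaussian concentration~\cite{KS}. For finite-range chains, Ogata proved the full principle at all temperatures~\cite{Og}, following~\cite{LR,HMO}. In the introduction of that paper she raised the question of the upper bound in higher dimensions outside the high-temperature regime. De Roeck, Maes, Neto\v{c}n\'y and Sch\"utz later treated certain one-site observables at low temperature, for weak perturbations of Hamiltonians with a gapped product ground state~\cite{DMNS}. Other results assume some form of mixing. Exponential clustering gives stretched-exponential tails~\cite{An}, and transportation inequalities give Gaussian tails for commuting Hamiltonians at high temperature~\cite{DR}.

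Ogata and Rey-Bellet~\cite{OR} recovered several of these theorems from a two-sided decoupling property. For KMS states they derive it from the \emph{weak Gibbs} bounds $\e^{-o(|\Lambda|)}\rho_\Lambda\leq\omega_\Lambda\leq\e^{o(|\Lambda|)}\rho_\Lambda$. The proof of these bounds requires control of the dynamics at imaginary times of order $\beta$, which can be lost when $d\geq2$~\cite{Bo}. Pettinari~\cite{Pe} and Wesle~\cite{We} have recently shown that the bounds themselves can fail for finite-range interactions. The general case therefore cannot be reached in this way.

Our approach has an analogue in the work of Cristadoro, Degli Esposti, Jak\v{s}i\'c and Raqu\'epas on waiting times~\cite{CDJR}. They replace a mixing hypothesis by \emph{lower decoupling}: a lower bound on the joint weight of two blocks separated by a gap, with a loss $\e^{-c}$ that may be large provided it is negligible on the scale of the problem. Our gaps lie along the imaginary-time axis. The operator $\e^{tK_\Lambda}$ is cut into two halves, a gap is opened between them, and the operation is repeated on each half. We bound the loss at each stage and find that the total is $O(t^2|\Lambda|)$ at every temperature. The outcome is our main result,
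\begin{equation}\label{eq:intro}
  p(t)\leq\liminf_\Lambda e_\Lambda(t)\leq\limsup_\Lambda e_\Lambda(t)\leq p(t)+Ct^2,\qquad t\in\rr,
\end{equation}
with an explicit constant $C$. It answers Ogata's question with a rate function that vanishes only on $[a_-,a_+]$, and no upper bound can have a smaller zero set. Neither clustering nor uniqueness of the phase is assumed.

Section~\ref{sec-known} collects the known consequences of decoupling in space, including the large-deviation lower bound. Section~\ref{sec-main} contains the main theorem and three corollaries. The inequality on which they rest is proven in Section~\ref{sec-gap}. Section~\ref{sec-entropy} gives applications to relative entropy, and Section~\ref{sec-examples} gives examples. Section~\ref{sec-remarks} treats other ensembles, related inequalities and the limits of the result.

\paragraph*{Conventions on terminology and notation.}
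The relative entropy of two density matrices is $S(\nu|\rho):=\Tr\nu(\log\nu-\log\rho)$. We write $\ad_K:=[K,\,\cdot\,]$ and $\nn:=\{1,2,\dotsc\}$, and we set $\min\emptyset:=\infty$. Sets of states carry the weak-$*$ topology. Two constants are used throughout:
\[
  v:=\frac{2\|\Psi\|_r}{r},\qquad C:=v^2\max\{\beta\|\Phi\|_r,\,r\}.
\]

\section{Results of Araki, Hiai and Petz}\label{sec-known}

Nothing in this section is new in substance. We put the statements in the form needed later and include the short proofs.

Since $\omega$ has no density matrix, we use Haagerup's spaces $L^q$, $1\leq q\leq\infty$, over the von Neumann algebra $L^\infty\supseteq\cO$ of its GNS representation, on which $\omega$ is faithful. A reader interested only in finite systems may take $L^q$ to be the Schatten classes, $\tr=\Tr$ and $h=\rho_\Lambda$. We need the following facts; see \cite{Te} and \cite[\S1]{JX}.
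\begin{description}
\item[(L1)] H\"older's inequality holds. There is a contractive functional $\tr$ on $L^1$ with $\tr XY=\tr YX$ for $X$, $Y$ in conjugate spaces, and $\|X\|_q^q=\tr|X|^q$ for $q<\infty$. A positive $X\in L^1$ with $\tr X=1$ defines a state $\tr(X\,\cdot\,)$.
\item[(L2)] One has $\omega=\tr(h\,\cdot\,)$ for a positive nonsingular $h\in L^1$. For real $s$, the map $X\mapsto h^{\ii s}Xh^{-\ii s}$ is an isometry of every $L^q$, and on $\cO$ it equals $\sigma^s:=\tau^{-\beta s}$.
\item[(L3)] If $B$ is entire for $\sigma$, then $Bh^w=h^w\sigma^{\ii w}(B)$ for all $w\geq0$.
\end{description}
Every $B\in\cO$ is the norm limit of the entire elements $B^{(n)}:=\sqrt{n/\pi}\int\e^{-ns^2}\sigma^s(B)\dd s$. If $B\in\cO_\Lambda$, then $s\mapsto\sigma^s(B)$ is analytic in a strip around the real axis \cite[Thm.~6.2.4]{BR}, and in that strip $\sigma^{\ii w}(B^{(n)})=(\sigma^{\ii w}(B))^{(n)}$. Passing to the limit in (L3), we obtain for $B\in\cO_\Lambda$ and all small $w\geq0$
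\begin{equation}\label{eq:commute}
  Bh^w=h^w\sigma^{\ii w}(B),\qquad
  \sigma^{\ii w}(B)=B+\beta w[H_\Lambda+W_\Lambda,B]+O(w^2),
\end{equation}
where the error is in operator norm. We will need no uniformity in this expansion.

For self-adjoint $V\in\cO$ and $m\in\nn$, set
\[
  Z_m(V):=\tr\big[(h^{1/m}\e^{V/m})^m\big].
\]
In particular, $Z_1(V)=\omega(\e^V)$. Set also
\[
  Z_\infty(V):=1+\sum_{n\in\nn}\ \int_{0\leq s_1\leq\dots\leq s_n\leq1}G_n(s)\dd s,\qquad
  G_n(s):=\tr\big(h^{s_1}Vh^{s_2-s_1}V\cdots Vh^{1-s_n}\big).
\]
For matrices, this is the Dyson series of $\Tr\e^{\log h+V}$. In general, it is the total mass of Araki's perturbed functional $\omega^V$. We use two of its standard properties; see \cite{Ar1}, \cite[\S5.4.1]{BR} and \cite[Ch.~12]{OP}.
\begin{description}
\item[(A1)] $|\log Z_\infty(V)-\log Z_\infty(V')|\leq\|V-V'\|$.
\item[(A2)] The state $\omega':=\omega^V/Z_\infty(V)$ is $\beta$-KMS for the perturbation of $\tau$ by $-V/\beta$. If $Z'_\infty$ is the functional associated with $\omega'$, then $Z_\infty(V+V')=Z_\infty(V)Z'_\infty(V')$.
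\end{description}

\begin{lemma}\label{lem:trotter}
For every self-adjoint $V\in\cO$, one has $Z_m(V)\to Z_\infty(V)$ as $m\to\infty$.
\end{lemma}

The next theorem says that $\Lambda$ can be decoupled from its complement at a cost of surface order. The first estimate concerns $Z_\infty$ and not $Z_1$. The second, due to Hiai and Petz, is one-sided.

\begin{theorem}\label{thm:space}
For all $\Lambda$ and $t\in\rr$,
\begin{gather}
  \big|\log Z_\infty(tK_\Lambda)-|\Lambda|p_\Lambda(t)\big|\leq2\beta\|W_\Lambda\|,\label{eq:space}\\
  \log\omega_\Lambda\geq\log\rho_\Lambda-2\beta\|W_\Lambda\|.\label{eq:HP}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor:lower}
For every open set $U\subseteq\rr$,
\[
  \liminf_\Lambda\frac1{|\Lambda|}\log\PP_\Lambda(U)\geq-\inf_{x\in U}I(x).
\]
\end{corollary}

\begin{proof}[Proof of Lemma~\ref{lem:trotter}]
H\"older's inequality gives $|G_n|\leq\|V\|^n$. If $V$ is entire, then (L3) gives
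\begin{equation}\label{eq:Gn}
  G_n(s)=\omega\big(\sigma^{\ii(1-s_1)}(V)\cdots\sigma^{\ii(1-s_n)}(V)\big),
\end{equation}
so $G_n$ is continuous. For general $V$, the function $G_n$ is a uniform limit of such functions, again by H\"older's inequality. Now expand each factor $\e^{V/m}$ in $Z_m(V)$. The term of order $n$ in $V$ is
\[
  \int_{0\leq s_1\leq\dots\leq s_n\leq1}G_n\Big(\frac{\lceil ms_1\rceil}m,\dotsc,\frac{\lceil ms_n\rceil}m\Big)\dd s,
\]
and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Apply (A2) with $V=\beta W_\Lambda$. Two uses of (A1) give
\[
  |\log Z_\infty(tK_\Lambda)-\log Z'_\infty(tK_\Lambda)|\leq2\beta\|W_\Lambda\|.
\]
The perturbed dynamics preserves $\cO_\Lambda$ and is generated there by $H_\Lambda$. By the KMS condition, $\omega'$ restricts to $\rho_\Lambda$. Formula~\eqref{eq:Gn} for $\omega'$ then identifies $Z'_\infty(tK_\Lambda)$ with the matrix Dyson series of $\Tr\e^{\log\rho_\Lambda+tK_\Lambda}=\e^{|\Lambda|p_\Lambda(t)}$. This proves~\eqref{eq:space}. Inequality~\eqref{eq:HP} is \cite[Lem.~2.3]{HP}; see also \cite[\S2.2]{JPT}.
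\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Let $x\in U$ satisfy $I(x)<\infty$, and let $\nu$ attain the minimum in~\eqref{eq:I}. Tile $\zz^d$ by translates of a cube $Q$. Let $\nu'$ be the state on $\cO_\Lambda$ that is the product of copies of $\nu_Q$ on the tiles inside $\Lambda$ and of the normalized trace on the other sites. Below, $\eta_Q$ denotes various quantities that vanish as $Q\uparrow\zz^d$.

Up to an error of norm $(\eta_Q+o(1))|\Lambda|$, each of $H_\Lambda$ and $K_\Lambda$ is the sum of its restrictions to these tiles. Additivity of the entropy and independence of the tiles give
\[
  \limsup_\Lambda\frac{S(\nu'|\rho_\Lambda)}{|\Lambda|}\leq I(x)+\eta_Q,\qquad
  \limsup_\Lambda\nu'\Big(\big(K_\Lambda/|\Lambda|-x\big)^2\Big)\leq\eta_Q.
\]
Let $\Pi$ be the spectral projection of $K_\Lambda/|\Lambda|$ on $U$. By Chebyshev's inequality, $\liminf_\Lambda\nu'(\Pi)\geq1-\eta_Q$. Monotonicity of the relative entropy and~\eqref{eq:HP} give
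\[
  -\nu'(\Pi)\log\omega(\Pi)-\log2\leq S(\nu'|\omega_\Lambda)\leq S(\nu'|\rho_\Lambda)+2\beta\|W_\Lambda\|.
\]
Divide by $|\Lambda|$, and let first $\Lambda$ and then $Q$ increase to $\zz^d$.
\end{proof}

\section{Main result}\label{sec-main}

By Theorem~\ref{thm:space}, what is missing is an upper bound on $Z_1$ in terms of $Z_\infty$. The number $Z_m(V)$ is the weight of $m$ blocks $\e^{V/m}$ placed on a circle of imaginary time of length $\beta$, with gaps of length $\beta/m$ between them. One passes from $Z_m$ to $Z_{2m}$ by cutting each block in two and moving the halves apart. It is enough to bound from below the weight that survives this operation. We therefore introduce the following \emph{gapped lower-decoupling} condition.

\begin{description}
\item[(GLD)] There exist $t_0>0$ and $C_0\geq0$ such that, for all $\Lambda$, all $m\in\nn$ and all $|t|\leq t_0$,
\begin{equation}\label{eq:GLD}
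  Z_{2m}(tK_\Lambda)\geq\e^{-c_m}Z_m(tK_\Lambda),\qquad c_m:=\frac{C_0t^2|\Lambda|}{m^2}.
\end{equation}
\end{description}

\begin{remark}
For $m=1$ and $B=\e^{tK_\Lambda/2}$, inequality~\eqref{eq:GLD} reads
\[
  \omega\big(B\,\tau^{\ii\beta/2}(B)\big)\geq\e^{-c_1}\omega(B^2),
\]
where the left-hand side is the KMS continuation of the correlation function. The literal analogue of the condition in \cite[\S3]{CDJR} would have the smaller number $\omega(B)^2$ in place of $\omega(B^2)$. As in that work, the cost is unbounded. It only has to be small compared with the exponent $|t||\Lambda|$ in Chernoff's bound, and summable along dyadic $m$.
\end{remark}

\begin{remark}
Unlike a mixing condition, (GLD) places no restriction on the state. Corollary~\ref{cor:GLD} below shows that it always holds, with $t_0=1/v$ and $C_0=\beta\|\Phi\|_rv^2/6$.
\end{remark}

The rate function in our upper bound is the following regularization of $I$:
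\[
  J(x):=\sup_{t\in\rr}\,[tx-p(t)-Ct^2]=\min_{y\in\rr}\Big[I(y)+\frac{(x-y)^2}{4C}\Big].
\]

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $0<\beta<\infty$, and let $\omega$ be any $(\tau,\beta)$-KMS state. For all $\Lambda$ and all $t\in\rr$,
\begin{equation}\label{eq:main}
  -\frac{2\beta\|W_\Lambda\|}{|\Lambda|}\leq e_\Lambda(t)-p_\Lambda(t)\leq Ct^2+\frac{2\beta\|W_\Lambda\|}{|\Lambda|}.
\end{equation}
In particular, \eqref{eq:intro} holds. For every closed set $\Gamma\subseteq\rr$,
\begin{equation}\label{eq:upper}
  \limsup_\Lambda\frac1{|\Lambda|}\log\PP_\Lambda(\Gamma)\leq-\inf_{x\in\Gamma}J(x).
\end{equation}
The function $J$ is convex, vanishes on $[a_-,a_+]$, and is strictly positive elsewhere.
\end{theorem}

\begin{corollary}\label{cor:conc}
For every $\epsilon>0$ there is $\kappa>0$ such that
\[
  \PP_\Lambda\big(\rr\setminus(a_--\epsilon,a_++\epsilon)\big)\leq\e^{-\kappa|\Lambda|}
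\]
for all large $\Lambda$. Every open set that meets $[a_-,a_+]$ has probability $\e^{-o(|\Lambda|)}$. Thus, $K_\Lambda/|\Lambda|$ concentrates exponentially at a single value if and only if $p$ is differentiable at $0$. If the equilibrium state is unique, this holds for every $\Psi$.
\end{corollary}

The second corollary says that tails are Gaussian exactly when the susceptibility is finite.

\begin{corollary}\label{cor:gauss}
For $a\in\rr$, the following are equivalent:
\begin{enumerate}
\item[i.] $p(t)\leq at+O(t^2)$ as $t\to0$;
\item[ii.] there exist $\kappa,\epsilon_0>0$ such that, for $0<\epsilon\leq\epsilon_0$,
\[
  \limsup_\Lambda\frac1{|\Lambda|}\log\PP_\Lambda\{x:|x-a|\geq\epsilon\}\leq-\kappa\epsilon^2.
\]
\end{enumerate}
\end{corollary}

When the susceptibility diverges, the term $Ct^2$ is negligible and the pressure gives the exact rate. The hypothesis below is the usual scaling form at a thermal critical point.

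\begin{corollary}\label{cor:critical}
Let $\Phi$ and $\Psi$ have finite range. Suppose that $p(t)-at\sim\kappa_\pm|t|^\gamma$ as $t\to0\pm$, with $\kappa_\pm>0$ and $1<\gamma<2$. Put $\gamma':=\gamma/(\gamma-1)$, and let $\epsilon_L>0$ satisfy $\epsilon_L\to0$ and $L\epsilon_L^{\gamma'}\to\infty$. Then the law of $(K_\Lambda/|\Lambda|-a)/\epsilon_L$ satisfies the full large deviation principle with speed $|\Lambda|\epsilon_L^{\gamma'}$. Its rate is the Legendre transform of the function $g$ defined by $g(s):=\kappa_\pm|s|^\gamma$ for $\pm s\geq0$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Proposition~\ref{prop:gap} and Corollary~\ref{cor:GLD}, whose proofs do not depend on the results of this section.
\begin{description}
\item[Step 1: Small $t$.] Let $|t|\leq1/v$, and abbreviate $Z_m:=Z_m(tK_\Lambda)$. Proposition~\ref{prop:gap} and (GLD) give $0\leq\log Z_m-\log Z_{2m}\leq c_m$. Sum over $m=1,2,4,\dotsc$ and use Lemma~\ref{lem:trotter}:
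\[
  0\leq\log Z_1-\log Z_\infty\leq\tfrac43C_0t^2|\Lambda|=\tfrac29\beta\|\Phi\|_rv^2t^2|\Lambda|\leq Ct^2|\Lambda|.
\]
Since $\log Z_1=|\Lambda|e_\Lambda(t)$, combining this with~\eqref{eq:space} proves~\eqref{eq:main}.

\item[Step 2: Large $t$.] We have $\|K_\Lambda\|\leq|\Lambda|\|\Psi\|_r$, so both $|e_\Lambda(t)|$ and $|p_\Lambda(t)|$ are at most $|t|\|\Psi\|_r$. For $|t|>1/v$, it follows that
\[
  |e_\Lambda(t)-p_\Lambda(t)|\leq rv|t|\leq rv^2t^2\leq Ct^2.
\]

\item[Step 3: The rate function.] Being a supremum of affine functions, $J$ is convex. Since $0\leq J\leq I$, it vanishes on $[a_-,a_+]$. Let $x>a_+$. As $t\to0+$,
\[
  tx-p(t)-Ct^2=(x-a_+)t+o(t),
\]
so $J(x)>0$. We have $p(t)\geq a_+t$ for all $t$, and therefore negative $t$ do not contribute to the supremum that defines $J(x)$. For $t\geq0$, Chernoff's bound is $\PP_\Lambda([x,\infty))\leq\e^{-|\Lambda|(tx-e_\Lambda(t))}$. Together with~\eqref{eq:main}, it yields
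\[
  \limsup_\Lambda\frac1{|\Lambda|}\log\PP_\Lambda([x,\infty))\leq-J(x).
\]
The case $x<a_-$ is symmetric. If $\Gamma$ meets $[a_-,a_+]$, then~\eqref{eq:upper} is trivial. Otherwise, $\Gamma$ is covered by at most two such half-lines whose endpoints belong to $\Gamma$, and~\eqref{eq:upper} follows.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
The first claim is~\eqref{eq:upper}, and the second is Corollary~\ref{cor:lower}. The others follow from the two descriptions of $[a_-,a_+]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Suppose that $p(t)\leq at+\chi t^2$ near $0$, with $\chi\geq0$. For $x$ near $a$, the choice $t=(x-a)/(2\chi+2C)$ gives $J(x)\geq(x-a)^2/(4\chi+4C)$. Since $a_-=a_+=a$ and $J$ is convex, statement~ii follows from~\eqref{eq:upper}.

Conversely, statement~ii and Corollary~\ref{cor:lower} give $I(x)\geq\kappa\min\{|x-a|,\epsilon_0\}^2$. The function $I$ has a zero, so $I(a)=0$. By convexity, $I(x)\geq\kappa\epsilon_0|x-a|$ when $|x-a|\geq\epsilon_0$. Hence, for $|t|\leq\kappa\epsilon_0$,
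\[
  p(t)-at=\sup_x\,[t(x-a)-I(x)]\leq\frac{t^2}{4\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Tile a large cube by translates of $\Lambda$ and use $|\log\Tr\e^A-\log\Tr\e^B|\leq\|A-B\|$ for Hermitian $A$, $B$. For finite-range interactions this gives $p_\Lambda(t)=p(t)+O(1/L)$, uniformly in $|t|\leq1$. By~\eqref{eq:main}, $e_\Lambda(t)=p(t)+O(t^2+1/L)$ in the same range.

Fix $s\in\rr$ and put $t_L:=s\epsilon_L^{\gamma'-1}$. At the stated speed, the scaled cumulant generating function is
\[
  \frac{e_\Lambda(t_L)-at_L}{\epsilon_L^{\gamma'}}
  =\frac{p(t_L)-at_L}{\epsilon_L^{\gamma'}}+O\Big(\epsilon_L^{\gamma'-2}+\frac1{L\epsilon_L^{\gamma'}}\Big).
\]
It converges to $g(s)$, because $\gamma'>2$ and $(\gamma'-1)\gamma=\gamma'$. The function $g$ is finite and differentiable on $\rr$, so the G\"artner--Ellis theorem \cite[Thm.~2.3.6]{DZ} applies.
\end{proof}

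\section{Lower decoupling in imaginary time}\label{sec-gap}

Opening a gap of length $\beta/2$ seems to require control of $\tau^{\ii\beta/2}$. We avoid this by using convexity. The logarithm of the weight is a convex function of the length of the gap, so it lies above its tangent at zero length. The slope of that tangent involves only a local commutator, and its term of first order in the observable cancels.

Write $\widehat H:=H_\Lambda+W_\Lambda$ for the sum of all terms of $\Phi$ that meet $\Lambda$. For self-adjoint $V\in\cO_\Lambda$, set
\[
  D(V):=\big\|\tfrac12\big(\e^{V}\widehat H\e^{-V}+\e^{-V}\widehat H\e^{V}\big)-\widehat H\big\|
  =\big\|(\cosh\ad_V-1)\widehat H\big\|.
\]

\begin{proposition}\label{prop:gap}
For every self-adjoint $V\in\cO_\Lambda$ and every $m\in\nn$,
\[
  \exp\Big[-\frac\beta2D\Big(\frac V{2m}\Big)\Big]Z_m(V)\leq Z_{2m}(V)\leq Z_m(V).
\]
\end{proposition}

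The second inequality is the classical step in the proof of the Golden--Thompson inequality; for von Neumann algebras, see~\cite{Ar2}. The first is the one we need.

\begin{proof}
Let $q:=2m$ and $b:=\e^{V/q}\in\cO_\Lambda$. For $\theta\in[0,1]$, put
\[
  Y_\theta:=h^{(1-\theta)/q}\,b\,h^{\theta/q}\in L^q,\qquad
  N(\theta):=\|Y_\theta\|_q^q=\tr\big[(Y_\theta^*Y_\theta)^m\big].
\]
We have $Y_0^*Y_0=bh^{1/m}b$ and $Y_1=Y_0^*$, and $Y_{1/2}$ is positive. Cyclicity of $\tr$ therefore gives
\begin{equation}\label{eq:values}
  N(0)=N(1)=Z_m(V),\qquad N(\tfrac12)=Z_{2m}(V).
\end{equation}
Also, $N(0)>0$ because $b$ is invertible.

\begin{description}
\item[Step 1: Convexity.] We claim that, for $\theta_0,\theta_1,\lambda\in[0,1]$,
\begin{equation}\label{eq:convex}
  N\big((1-\lambda)\theta_0+\lambda\theta_1\big)\leq N(\theta_0)^{1-\lambda}N(\theta_1)^\lambda.
\end{equation}
First replace $b$ by an entire element $B$. By (L3), $Y_\theta$ is then the value at $z=\theta$ of the entire $L^q$-valued function $Y(z):=h^{1/q}\sigma^{\ii z/q}(B)$. For real $y$, we have $Y(\theta+\ii y)=h^{-\ii y/q}Y(\theta)h^{\ii y/q}$. By (L2), $\|Y(z)\|_q$ depends only on the real part of $z$, and the three-lines theorem gives~\eqref{eq:convex}. Now take $B=b^{(n)}$. By H\"older's inequality, this changes $Y_\theta$ by at most $\|b^{(n)}-b\|$ in $L^q$. Letting $n\to\infty$ proves the claim.

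In particular, $N(\frac12)\leq N(0)^{1/2}N(1)^{1/2}$, which is the second inequality of the proposition.

\item[Step 2: The slope at zero.] Put $E:=b^{-1}\widehat Hb-\widehat H$. By~\eqref{eq:commute}, as $\theta\to0+$,
\[
  Y_\theta=h^{1/q}\sigma^{\ii\theta/q}(b)=Y_0\Big(1+\frac{\beta\theta}{q}E+O(\theta^2)\Big),
\]
where the error inside the parentheses is in operator norm. Let $R:=Y_0^*Y_0$, a positive element of $L^m$. In that space,
\[
  Y_\theta^*Y_\theta=R+\frac{\beta\theta}{2m}(E^*R+RE)+O(\theta^2).
\]
Take the $m$-th power and use (L1):
\[
  N(\theta)=\tr R^m+\frac{\beta\theta}2\tr\big(R^m(E+E^*)\big)+O(\theta^2).
\]
The functional $\tr(R^m\,\cdot\,)/\tr R^m$ is a state. Moreover,
\[
  \tfrac12(E+E^*)=\tfrac12\big(b^{-1}\widehat Hb+b\widehat Hb^{-1}\big)-\widehat H,
\]
and this operator has norm $D(V/2m)$. Hence
\begin{equation}\label{eq:slope}
  \lim_{\theta\to0+}\frac1\theta\log\frac{N(\theta)}{N(0)}\geq-\beta D\Big(\frac V{2m}\Big).
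\end{equation}

\item[Step 3: Conclusion.] For $0<\theta\leq\frac12$, inequality~\eqref{eq:convex} with $\theta_0=0$, $\theta_1=\frac12$ and $\lambda=2\theta$ reads
\[
  \frac{N(\frac12)}{N(0)}\geq\Big(\frac{N(\theta)}{N(0)}\Big)^{1/(2\theta)}.
\]
Let $\theta\to0+$, and use~\eqref{eq:slope} and~\eqref{eq:values}.\qedhere
\end{description}
\end{proof}

It remains to estimate $D$. This requires only the complex-time evolution generated by the \emph{observable}, for short times, so the temperature plays no role.

\begin{lemma}\label{lem:comm}
If $v|s|\leq\frac12$, then $D(sK_\Lambda)\leq\frac43\|\Phi\|_rv^2s^2|\Lambda|$.
\end{lemma}

\begin{proof}
We use the standard commutator estimate from the proof of \cite[Thm.~6.2.4]{BR}. Put $\psi_k:=\sum_{X\ni0,\,|X|=k}\|\Psi(X)\|$, and let $B\in\cO_X$. The commutator $[\Psi(X_n),[\dotsc,[\Psi(X_1),B]]]$ vanishes unless each $X_j$ meets $X\cup X_1\cup\dots\cup X_{j-1}$. Therefore
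\[
  \|\ad_{K_\Lambda}^nB\|\leq2^n\|B\|\sum_{k_1,\dotsc,k_n}(|X|+k_1+\dots+k_n)^n\,\psi_{k_1}\cdots\psi_{k_n}
  \leq n!\,v^n\e^{r|X|}\|B\|,
\]
where we used $y^n\leq n!\,r^{-n}\e^{ry}$ for $y\geq0$. Take $B=\Phi(X)$ and sum over the sets $X$ that meet $\Lambda$. This gives $\|\ad_{K_\Lambda}^n\widehat H\|\leq n!\,v^n\|\Phi\|_r|\Lambda|$. Only even orders $n\geq2$ occur in $\cosh-1$, so
\[
  D(sK_\Lambda)\leq\|\Phi\|_r|\Lambda|\sum_{k\in\nn}(vs)^{2k}\leq\tfrac43\|\Phi\|_rv^2s^2|\Lambda|.\qedhere
\]
\end{proof}

Proposition~\ref{prop:gap} with $V=tK_\Lambda$ and Lemma~\ref{lem:comm} with $s=t/2m$ give the following.

\begin{corollary}\label{cor:GLD}
Condition \textnormal{(GLD)} holds for every KMS state, with $t_0=1/v$ and $C_0=\beta\|\Phi\|_rv^2/6$.
\end{corollary}

\section{Specific relative entropy and the variational principle}\label{sec-entropy}

For classical spins, a translation-invariant measure is an equilibrium state if and only if its specific relative entropy with respect to a Gibbs measure vanishes; see \cite[Ch.~15]{Ge}. For quantum spins, Jak\v{s}i\'c, Pillet and Tauber \cite[\S2.2]{JPT} obtain this statement from the identity $\lim_\Lambda S(\nu_\Lambda|\omega_\Lambda)/|\Lambda|=F(\nu)$. They call this identity \emph{regularity}, and it holds for weak Gibbs states. Regularity fails in general~\cite{We}. The characterization of equilibrium nevertheless remains true.

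\begin{theorem}\label{thm:entropy}
Let $\omega$ be any $(\tau,\beta)$-KMS state and $\nu$ any translation-invariant state. Then
\begin{equation}\label{eq:entropy}
  J(\nu(E_\Psi))\leq\liminf_\Lambda\frac{S(\nu_\Lambda|\omega_\Lambda)}{|\Lambda|}
  \leq\limsup_\Lambda\frac{S(\nu_\Lambda|\omega_\Lambda)}{|\Lambda|}\leq F(\nu).
\end{equation}
The limit inferior vanishes if and only if $\nu\in\Seq$, and in that case the limit exists.
\end{theorem}

\begin{proof}
The last inequality follows from~\eqref{eq:HP}. For the first, restrict both states to the algebra generated by $K_\Lambda$. Monotonicity of the relative entropy and its classical variational formula give
\[
  S(\nu_\Lambda|\omega_\Lambda)\geq t\nu(K_\Lambda)-|\Lambda|e_\Lambda(t).
\]
Divide by $|\Lambda|$, apply~\eqref{eq:main}, and optimize over $t$.

If $\nu\in\Seq$, then $F(\nu)=0$. Suppose that $\nu\notin\Seq$. By the Hahn--Banach theorem and the density of local observables, there are a finite set $X$ and a self-adjoint $A\in\cO_X$ with $\nu(A)>\max_{\nu'\in\Seq}\nu'(A)$. Let $\Psi$ be the interaction that assigns to each translate of $X$ the corresponding translate of $A$. Then $E_\Psi$ and $A$ have the same expectation in every translation-invariant state. Hence $\nu(E_\Psi)>a_+$, and the left-hand side of~\eqref{eq:entropy} is positive for this $\Psi$.
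\end{proof}

The same separation argument shows that the Chernoff exponent between KMS states of inequivalent models is positive.

\begin{theorem}
Let $\omega$ and $\tilde\omega$ be KMS states for $(\Phi,\beta)$ and $(\tilde\Phi,\tilde\beta)$, where $\|\tilde\Phi\|_r<\infty$ and $0<\tilde\beta<\infty$. Suppose that the two models have no common equilibrium state. Then there are $\kappa>0$ and projections $\Pi_\Lambda\in\cO_\Lambda$ such that
\[
  \omega(\Pi_\Lambda)+\tilde\omega(1-\Pi_\Lambda)\leq\e^{-\kappa|\Lambda|}
\]
for all large $\Lambda$.
\end{theorem}

\begin{proof}
The two sets of equilibrium states are disjoint, compact and convex. As above, there are a finite-range $\Psi$ and a number $x$ with $a_+<x<\tilde a_-$. Let $\Pi_\Lambda$ be the spectral projection of $K_\Lambda/|\Lambda|$ on $[x,\infty)$, and apply Corollary~\ref{cor:conc} to both states.
\end{proof}

\section{Examples}\label{sec-examples}

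The first example shows that the order of the error in Theorem~\ref{thm:main} is optimal. The others illustrate its range.

\begin{example}\label{ex:free}
Let $\sigma^{(1)},\sigma^{(2)},\sigma^{(3)}$ be the Pauli matrices. Take the one-site interactions $\Phi(\{x\})=-\sigma^{(3)}_x$ and $\Psi(\{x\})=\sigma_x^{(1)}$. Then $e_\Lambda(t)=\log\cosh t$ and $p(t)=\log\cosh\sqrt{\beta^2+t^2}-\log\cosh\beta$, so
\[
  e_\Lambda(t)-p(t)=\frac12\Big(1-\frac{\tanh\beta}\beta\Big)t^2+O(t^4).
\]
Thus $Ct^2$ cannot be replaced by $o(t^2)$ in~\eqref{eq:intro}. Nor can $J$ be replaced by $I$ in~\eqref{eq:upper}: Corollary~\ref{cor:lower} and Varadhan's lemma would then force $e_\Lambda\to p$.
\end{example}

\begin{example}
Fix any $d$, $\beta$, $\Phi$ and $\Psi$, and consider the interactions $\Phi-\lambda\Psi$, $\lambda\in\rr$. Their equilibrium values form the interval $[p'(\beta\lambda-),p'(\beta\lambda+)]$. A convex function is differentiable outside a countable set. Hence, for all but countably many $\lambda$, the average $K_\Lambda/|\Lambda|$ concentrates exponentially at $p'(\beta\lambda)$ in every KMS state of $\Phi-\lambda\Psi$. This covers, for instance, frustrated antiferromagnets, with no knowledge of their correlations.
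\end{example}

\begin{example}
Let $d=1$, and suppose that $\sum_{X\ni0}\operatorname{diam}(X)\|\Phi(X)\|<\infty$. This holds for pair interactions that decay like $|x-y|^{-\alpha}$ with $\alpha>2$. By a theorem of Araki, the equilibrium state is unique at every temperature; see \cite[\S2.1]{JPT}. Corollary~\ref{cor:conc} then gives exponential concentration for every $\Psi$, although correlations may decay only polynomially.
\end{example}

\begin{example}
Consider the anisotropic Heisenberg ferromagnet on $\zz^d$,
\[
  H_\Lambda=-\sum_{\langle x,y\rangle\subseteq\Lambda}\ \sum_{k=1}^3j_k\,\sigma_x^{(k)}\sigma_y^{(k)}-\lambda\sum_{x\in\Lambda}\sigma^{(3)}_x,\qquad j_3\geq\max\{|j_1|,|j_2|\},
\]
where the first sum runs over nearest neighbours. The magnetization $K_\Lambda=\sum_{x\in\Lambda}\sigma_x^{(3)}$ is not conserved if $j_1\neq j_2$. By the Lee--Yang theorem of Suzuki and Fisher~\cite{SF}, the pressure is analytic in the field when $\lambda\neq0$. Corollary~\ref{cor:gauss} therefore gives Gaussian tails at every temperature and every nonzero field. For $\lambda=0$, the equilibrium values form the interval $[-m^*,m^*]$, where $m^*$ is the spontaneous magnetization. Deviations beyond it are exponentially unlikely in every KMS state, including at a critical temperature.
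\end{example}

\section{Remarks}\label{sec-remarks}

\begin{remark}\textbf{Canonical and microcanonical ensembles.}
All the proofs apply with $\omega$ replaced by $\rho_\Lambda$ and $W_\Lambda$ by $0$. They then involve only matrices, and~\eqref{eq:main} becomes $0\leq e_\Lambda(t)-p_\Lambda(t)\leq Ct^2$.

The bound~\eqref{eq:upper} passes to any sequence of states dominated by $\e^{o(|\Lambda|)}\rho_\Lambda$. Let $u=\nu(E_\Phi)$ for some $\nu\in\Seq$, and let $\Pi_\Lambda$ be the spectral projection of $H_\Lambda/|\Lambda|$ on $(u-\delta_L,u+\delta_L)$. Apply Corollary~\ref{cor:lower} with $\Psi=\Phi$. It gives $\Tr(\rho_\Lambda\Pi_\Lambda)=\e^{-o(|\Lambda|)}$ whenever $\delta_L\to0$ slowly enough. Then
\[
  \frac{\Pi_\Lambda}{\Tr\Pi_\Lambda}\leq\frac{\e^{2\beta\delta_L|\Lambda|}}{\Tr(\rho_\Lambda\Pi_\Lambda)}\,\rho_\Lambda=\e^{o(|\Lambda|)}\rho_\Lambda.
\]
So~\eqref{eq:upper} holds in the microcanonical ensemble. When the equilibrium state is unique, this proves the thermodynamic bound of~\cite{Ta} for these energy shells, in every dimension and at every positive temperature.
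\end{remark}

\begin{remark}\textbf{A reverse Golden--Thompson inequality.}
Proposition~\ref{prop:gap} does not use the lattice. For arbitrary Hermitian matrices $H$ and $K$, it gives
\begin{equation}\label{eq:rGT}
  0\leq\log\Tr\big(\e^H\e^K\big)-\log\Tr\e^{H+K}\leq\frac12\sum_{j\in\nn}\big\|\big(\cosh(2^{-j}\ad_K)-1\big)H\big\|.
\end{equation}
We have not found this inequality in the literature, but it has close relatives. At second order in $K$, it bounds the difference between the variance and the Duhamel two-point function by a double commutator. Such bounds are due to Harris~\cite{Ha} and to Falk and Bruch~\cite{FB}. Lewin, Nam and Rougerie~\cite{LNR}, and later Deuchert, Nam and Napi\'orkowski~\cite{DNN}, used double commutators to control moments of fixed order by perturbed Gibbs states. Large deviations require exponential moments, which~\eqref{eq:rGT} provides. The cancellation of odd orders in the Hermitian part of a conjugated Hamiltonian also appears in the work of Koma and Tasaki on decay of correlations~\cite{KT}. Complex interpolation was used to prove Golden--Thompson inequalities in the forward direction by Sutter, Berta and Tomamichel~\cite{SBT}.
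\end{remark}

\begin{remark}\textbf{Scope of the result.}
Chernoff's inequality always gives an upper bound whose rate is the Legendre transform of $\limsup_\Lambda e_\Lambda$. By itself this says nothing, since that rate might vanish on the whole range of the observable. Theorem~\ref{thm:main} places it between $J$ and $I$, and so determines its zero set. Unlike the one-dimensional theorem of~\cite{Og}, our result does not assert that $e_\Lambda(t)$ converges, nor that a large deviation principle with a single rate function holds at speed $|\Lambda|$.
\end{remark}

\end{document}
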